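\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\SL}{\mathrm{SL}(2,\bZ)}
\DeclareMathOperator{\NS}{NS}
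\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Pseudolattices and Triangulated Polygons]{Pseudolattices, Triangulated Polygons, and Defective Landau-Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder and Thompson classified quasi del Pezzo homomorphisms of pseudolattices, which by definition have N\'eron-Severi lattice of signature $(1,n-3)$. We remove this hypothesis and give a complete classification, both up to mutation and up to isomorphism. The minimal models are indexed by triangulated polygons, with $\bP^2$ and $\bP^1\times\bP^1$ arising from the triangle and the digon. The proof rests on a minimal model program that applies to every surface-like pseudolattice with an exceptional basis. As an application, we classify the genus one Lefschetz fibrations over a disc whose total monodromy is parabolic, and in particular all defective Landau-Ginzburg models.
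\end{abstract}

\maketitle

\section{Introduction}

A pseudolattice is a lattice whose bilinear form need not be symmetric. Kuznetsov \cite{Kuz} introduced the \emph{surface-like} pseudolattices as an abstraction of the numerical Grothendieck group of a surface. He studied their exceptional bases by a minimal model program, in which elements of rank zero take the place of $(-1)$-curves. This program needs a substitute for the Hodge index theorem: if the pseudolattice has rank $n$, then its N\'eron-Severi lattice must have signature $(1,n-3)$.

Harder and Thompson \cite{HT} developed a relative version, for homomorphisms $f\colon\G\to\E$ modelled on restriction to an anticanonical elliptic curve. Their \emph{quasi del Pezzo homomorphisms} satisfy the signature condition and carry an exceptional basis whose elements have primitive images in $\E$. Their main theorem \cite[Theorem 3.25]{HT} says that, up to mutation, all such data come from $\bP^1\times\bP^1$ or from a blow-up of $\bP^2$. In \cite[Remark 4.18]{HT} they pose the classification problem for Lefschetz fibrations that violate the signature condition, which they call \emph{defective Landau-Ginzburg models}. The difficulty they identify is the lack of a minimal model program in other signatures.

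The main result of this paper (Theorem \ref{thm:main}) is the classification with the signature condition removed. To describe it, write the defect of $\G$ as $6m-12$ and put $k=n-m$. Then $m$ can be any positive even integer, $k$ can be any positive integer, and the theorem of Harder and Thompson is the case $m=2$. For each $m$ and each $k\geq2$ there is a single mutation class that admits a contraction. The remaining, minimal, classes exist only when $k$ divides $n$. Up to automorphisms of $\E$, there is then one of them for each triangulation of an $(n/k)$-gon up to rotation. In particular, a mutation class is determined by $n$, $m$, and its monodromy group. If the basis is forgotten, at most two isomorphism classes of homomorphisms remain for each $n$ and $m$, and they are distinguished by the cokernel of $f$ (Theorem \ref{thm:iso}).

The first step of the proof needs neither the signature condition nor primitivity. Theorem \ref{thm:mmp} says exactly when an exceptional basis of a surface-like pseudolattice can be mutated so as to contain an element of rank zero. It also puts every such basis into a normal form, built from elements of rank zero and from genus zero modular curves. Instead of minimizing the ranks of the basis elements, we realize the basis by a branched covering of the $j$-line and use its critical points to find contractions.

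Primitive bases describe genus one Lefschetz fibrations over a disc. We therefore obtain the classification of all such fibrations with total monodromy $\pm\left(\begin{smallmatrix}1&-d\\0&1\end{smallmatrix}\right)$ and any number $n$ of singular fibres (Corollary \ref{cor:count}). Here $n+d=6m$, and odd values of $m$ correspond to the minus sign.

Several parts of this last classification were known. Cadavid and V\'elez \cite{CV} treated $d\leq0$. The case $m=1$ is due to Baykur and Kamada \cite{BK} and Golla and Lisca \cite{GL}. The case $m=2$ is \cite{HT}, and its two classes with $n=4$ had been distinguished by Auroux \cite{Aur}. Orevkov's uniqueness theorem for braids that are positive in the band generators \cite[Corollary 4]{Or1} covers $n\geq3m$. For any one total monodromy and length there are finitely many classes, and they can be found algorithmically \cite{VCM,Or1,Or2}. Closest to our answer is the work of Degtyarev \cite{De1}. For $n=m+1$ he constructed exponentially many factorizations from trivalent trees, which go back to Stothers \cite{Sto}, and distinguished them by their monodromy groups. These are our minimal models with $k=1$. What we add is that, apart from trivial blocks, they are the only building blocks, together with the exact relations among their products. To our knowledge, the range $m+1<n<3m$ had not been classified for general $m\geq3$.

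It is natural to ask whether the monodromy group still determines the mutation class when the other hypotheses are dropped. We show that it does not, either for hyperbolic total monodromy or for imprimitive bases. In the imprimitive case Theorem \ref{thm:mmp} gives an exhaustive list of normal forms, but we do not determine all of the coincidences between them.
\medskip

The paper is organized as follows. Section \ref{sec:systems} translates the problem into one about sequences of vectors in $\E$. Section \ref{sec:mmp} develops the minimal model program, and Section \ref{sec:class} proves the classification. Section \ref{sec:fibrations} applies it to Lefschetz fibrations, and Section \ref{sec:limits} contains the two counterexamples.

\section{Pseudolattices and Parabolic Systems}\label{sec:systems}

We follow the terminology of \cite[Section 2]{HT}. Throughout, changing the sign of a basis element is counted as a mutation.

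\subsection{Systems of vectors}

Let $\E=\bZ a\oplus\bZ b$, with the skew-symmetric form given by $\langle b,a\rangle=1$. For $v\in\E$ define $T_v\in\SL$ by
\[T_v(w):=w-\langle v,w\rangle v.\]
Then $T:=T_a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We have $T_{\mu v}=T_v^{\mu^2}$ for $\mu\in\bZ$, and $gT_vg^{-1}=T_{gv}$ for $g\in\SL$. The group $\Gamma:=\mathrm{PSL}(2,\bZ)$ acts on the upper half-plane $\bH$ and on $\bP^1(\bQ)$. If $v=xa+yb$ is nonzero, the fixed point of $T_v$ is the \emph{slope} $x/y$ of $v$.

\begin{definition}
A \emph{system} is a finite sequence $\bv=(v_1,\ldots,v_n)$ in $\E$. Its \emph{twist} is $T_\bv:=T_{v_1}\cdots T_{v_n}$, and its \emph{monodromy group} $H(\bv)\subset\Gamma$ is generated by the $T_{v_i}$. It is \emph{parabolic} if $T_\bv=\pm T^{-d}$ for some $d\in\bZ$, and \emph{primitive} if every $v_i$ is primitive. Two systems are \emph{equivalent}, written $\sim$, if they are related by sign changes of entries and by the moves
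\[(u,v)\mapsto(T_uv,u),\qquad(u,v)\mapsto(v,T_v^{-1}u)\]
on adjacent entries.
\end{definition}

Equivalence preserves the twist, the monodromy group, and primitivity. We denote concatenation by a dot, and write $\ba$ for the one-term system $(a)$.

\begin{lemma}\label{lem:moves}
Let $\bu$ and $\bv$ be systems.
\begin{enumerate}
\item We have $\bu\cdot\bv\sim(T_\bu\bv)\cdot\bu\sim\bv\cdot(T_\bv^{-1}\bu)$.
\item We have $\bv\sim(v_2,\ldots,v_n,T_\bv^{-1}v_1)$, and hence $\bv\sim T_\bv^{-1}\bv$.
\item If $\bv$ is parabolic, then $\bv\cdot(\mu a)\sim(\mu a)\cdot\bv$ for all $\mu\in\bZ$, and $\bv\cdot\ba\sim(T\bv)\cdot\ba$.
\item If $T_\bv=\pm1$, then $\bv\sim g\bv$ for all $g\in H(\bv)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is obtained by repeating the moves, and (2) and (3) follow from it. In (4), cyclic permutations are equivalences by (2). So $\bv\sim T_{v_1}(v_2,\ldots,v_n,v_1)\sim T_{v_1}\bv$, and likewise for the other $T_{v_i}$.
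\end{proof}

\subsection{Parabolic homomorphisms}

Recall that a pseudolattice $\G$ is \emph{surface-like}, with \emph{point-like} element $\bp$, if $\bp$ is primitive, the functions $\langle\cdot,\bp\rangle$ and $\langle\bp,\cdot\rangle$ coincide and vanish on $\bp$, and the form is symmetric on their kernel $\bp^\perp$. This common function is the \emph{rank}. The lattice $\NS(\G)=\bp^\perp/\bp$ carries the form $q=-\langle\cdot,\cdot\rangle$. The \emph{canonical class} $K$ is characterized by
\begin{equation}\label{eq:K}
\langle u,u'\rangle-\langle u',u\rangle=-q\bigl(K,\rank(u)u'-\rank(u')u\bigr),
\end{equation}
and the \emph{defect} is $q(K,K)+\rank(\G)-12$. If $\G$ has an exceptional basis, then $\NS(\G)$ is unimodular and $K$ is integral \cite[Lemmas 3.11 and 3.12]{Kuz}.

\begin{definition}
A \emph{parabolic homomorphism} is a relative $(-1)^0$-Calabi-Yau spherical homomorphism $f\colon\G\to\E$, with right adjoint $r$, such that $\G$ has an exceptional basis and is surface-like with point-like element $r(a)$. An exceptional basis $e_\bullet$ is \emph{primitive} if the system $f(e_\bullet)$ is primitive.
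\end{definition}

Thus a quasi del Pezzo homomorphism \cite[Definition 3.7]{HT} is a parabolic homomorphism that has a primitive exceptional basis and for which $\NS(\G)$ has signature $(1,n-3)$.

Given a system $\bv$, let $\Z(\bv)$ be the pseudolattice with exceptional basis $(e_1,\ldots,e_n)$ and $\langle e_i,e_l\rangle=\langle v_i,v_l\rangle$ for $i<l$. The homomorphism $\Z(\bv)\to\E$ taking $e_i$ to $v_i$ is relative $(-1)^0$-Calabi-Yau with twist $T_\bv$ \cite[Example 2.24]{HT}. Conversely, any relative $(-1)^0$-Calabi-Yau homomorphism $f\colon\G\to\E$ satisfies
\begin{equation}\label{eq:skew}
\langle f(u),f(u')\rangle=\langle u,u'\rangle-\langle u',u\rangle
\end{equation}
by \cite[Lemma 2.21]{HT}. So an exceptional basis $e_\bullet$ identifies $f$ with $\Z(\bv)\to\E$ for $\bv=f(e_\bullet)$, and mutations of $e_\bullet$ correspond to equivalences of $\bv$. By \cite[Propositions 3.1 and 3.3]{HT}, $f$ is parabolic if and only if $T_\bv=T^{-d}$ for some $d$ and the integers $\langle v_i,a\rangle$ have no common factor. These integers are then the ranks of the $e_i$, and $d=q(K,K)$.

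The existence of $f$ imposes no restriction on $\G$.

\begin{lemma}\label{lem:all}
Every surface-like pseudolattice with an exceptional basis admits a parabolic homomorphism with $r(a)=\bp$.
\end{lemma}
\begin{proof}
By unimodularity there is an element $u_0$ of rank one. Set
\[f(u):=(\langle u_0,u\rangle-\langle u,u_0\rangle)a+\rank(u)b.\]
Since $\G=\bZ u_0\oplus\bp^\perp$ and the form is symmetric on $\bp^\perp$, Equation \eqref{eq:skew} holds. Hence $f$ is of the form $\Z(\bv)\to\E$. Finally $\langle f(u),a\rangle=\langle u,\bp\rangle$ for all $u$, so $r(a)=\bp$.
\end{proof}

\section{A Minimal Model Program in Arbitrary Signature}\label{sec:mmp}

In this section systems are not assumed to be primitive.

\subsection{Monodromy and null arcs}

Let $\bv$ be a parabolic system of $n\geq1$ nonzero vectors, with twist $\pm T^{-d}$. Let $\Sigma$ be an oriented sphere and let $\Sigma^\circ$ be the complement of $n+1$ points $p_0,\ldots,p_n$, called \emph{punctures}. Remove a small disc around $p_0$ from $\Sigma$ to obtain a disc $\Delta$, and fix a base point on $\partial\Delta$. Choose a \emph{distinguished collection} of paths: disjoint simple paths in $\Delta$ from the base point to $p_1,\ldots,p_n$, leaving it in anticlockwise order. The lassos $\gamma_i$ along these paths, composed from left to right, have product $\partial\Delta$. Define
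\[\rho\colon\pi_1(\Sigma^\circ)\longrightarrow\Gamma,\qquad\rho(\gamma_i)=T_{v_i}.\]
Changing the distinguished collection replaces $\bv$ by an equivalent system. The monodromy around $p_i$ is conjugate to $T^{d_i}$, where $d_0=d$ and $d_i$ is a positive square for $i\geq1$. If $d=0$, we fill in $p_0$ and no longer count it as a puncture.

Modular curves give the basic examples. For $H\subset\Gamma$ of finite index, let $X_H$ be the compactification of $H\backslash\bH$ by its cusps.

\begin{definition}
A subgroup $H\subset\Gamma$ of finite index is \emph{admissible} if it is torsion-free, $X_H$ has genus zero, and every cusp other than that of $\infty$ has square width. In this case, take $\Sigma=X_H$ with $p_0$ the cusp of $\infty$, and take the base point to be the image of a point high up in $\bH$. The lassos of a distinguished collection are free generators of $H$ of the form $T_{v_i}$. The resulting parabolic system is the \emph{modular system} $\bm(H)$.
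\end{definition}

By Lemma \ref{lem:moves}(2), $\bm(H)$ is well-defined up to equivalence.

An \emph{arc} is a simple path in $\Sigma^\circ$ that runs into a puncture at each end. Each end of a lift of an arc to the universal cover determines a conjugate of the monodromy around that puncture, and hence a fixed point in $\bP^1(\bQ)$. We call the arc \emph{null} if these two fixed points coincide.

\begin{lemma}\label{lem:null}
Suppose that $d\neq0$.
\begin{enumerate}
\item If a null arc joins $p_0$ to another puncture, then $\bv$ is equivalent to a system with an entry in $\bZ a$.
\item If a null arc joins $p_0$ to itself and has punctures on both sides, then $\bv\sim\bv'\cdot\bv''$ for nonempty parabolic systems $\bv'$ and $\bv''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Slide the ends at $p_0$ around to the base point, where the corresponding fixed point is $\infty$. In case (1) we obtain a simple path, which extends to a distinguished collection, and the monodromy of its lasso fixes $\infty$. In case (2) we obtain a simple loop whose monodromy fixes $\infty$. For a suitable distinguished collection this loop is $(\gamma_1\cdots\gamma_l)^{\pm1}$ with $0<l<n$.
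\end{proof}

\subsection{Period maps}

Let $J\colon\bH\to\bC$ be the modular function, scaled to have ramification index $3$ over $0$ and $2$ over $1$. A \emph{period map} is a continuous $\rho$-equivariant map $\Phi$ from the universal cover of $\Sigma^\circ$ to $\bH$. The composite $J\circ\Phi$ descends to a map $j\colon\Sigma^\circ\to\bC$.

The next proposition is an orbifold analogue of a theorem of Edmonds on deforming maps to branched coverings \cite{Edm}. The surgery in its second step is Stallings' method of binding ties \cite{Sta}.

\begin{proposition}\label{prop:period}
If $d<0$, then a null arc joins $p_0$ to another puncture. If $d\geq0$, then there is a period map for which $j$ extends to an orientation-preserving branched covering $\Sigma\to\bP^1$, with a pole of order $d_i$ at each puncture $p_i$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We first cut $\Sigma$ into pieces. The line $L=\{\operatorname{Re}z=\frac12\}$ divides $\bC$ into closed half-planes $U_3\ni0$ and $U_2\ni1$. Call the components of $J^{-1}(L)$ \emph{walls}, and those of $J^{-1}(U_\nu)$ \emph{chambers}. A chamber is a topological $\nu$-gon, with walls as sides and with vertices in $\bP^1(\bQ)$, and its stabilizer is cyclic of order $\nu$. On a chamber together with its vertices, $J$ is given in suitable coordinates by the map $w\mapsto w^\nu$ of the closed unit disc.

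Near $p_i$ choose $\Phi$ so that $j=z^{-d_i}$ in a local coordinate, except that we take $j=\bar z^{\,d}$ near $p_0$ if $d<0$. A period map is a section of a bundle with contractible fibre, so $\Phi$ extends over all of $\Sigma^\circ$. We may assume that it is transverse to the walls. Then $\Lambda:=j^{-1}(L)$ is a finite disjoint union of circles and arcs, with $2|d_i|$ ends at $p_i$. Cutting $\Sigma$ along $\Lambda$ gives compact planar surfaces, called \emph{regions}, with corners at the punctures. The map $\Phi$ takes each lift of a region into a chamber, and takes corners to vertices.

Call a corner negative if it lies at $p_0$ and $d<0$, and positive otherwise. As we travel along the oriented boundary of a region, the image under $\Phi$ advances to the next side of the chamber at a positive corner, and returns to the previous side at a negative corner. In particular, an arc of $\Lambda$ that joins a positive corner to a negative one is null, and if there is such an arc then we are done. So assume that there is none. Then the following holds.
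\begin{itemize}
\item[$(*)$] If we travel repeatedly around a boundary component that has corners, the image visits every side and every vertex of the chamber.
\end{itemize}

\textbf{Step 2.} We next remove the circles from $\Lambda$. Suppose that there is one. As $\Sigma$ is connected and $\Lambda$ also contains an arc, some region has both a circle and an arc of $\Lambda$ in its boundary. Join them by a simple path $\beta$ in this region. We may drag the endpoint of $\beta$ around the boundary component containing the arc, keeping $\beta$ simple. By $(*)$ we can thus arrange that both ends of $\beta$ map to the same wall $W$.

Take a thin rectangle around $\beta$, extending slightly beyond both ends. It meets $\Lambda$ in two segments, whose four endpoints map to $W$. Join these endpoints instead by two segments parallel to $\beta$, and map the new segments into $W$. As $W$ and its two adjacent chambers are contractible, we may extend this to a new definition of $\Phi$ on the rectangle, with the old boundary values and no further points mapping to walls. The circle has now been absorbed into the arc, and the ends of all arcs are unchanged. Repeating this removes every circle.

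\textbf{Step 3.} Suppose that $d<0$. No arc of $\Lambda$ joins $p_0$ to another puncture. So, by connectedness, some region has a boundary component with negative corners and another with positive corners. Join a corner of the first to a corner of the second by a simple path. By $(*)$ we may choose the path so that both ends map to the same vertex, and it is then the required null arc.

\textbf{Step 4.} Suppose that $d\geq0$. All corners are positive, so we may redefine $\Phi$ on each arc of $\Lambda$ to be a homeomorphism onto its wall. It remains to extend these boundary values over each region $R$ in such a way that $j$ is a branched covering.

On $R$, the coordinate $w$ is a section of a flat line bundle whose holonomy consists of $\nu$th roots of unity. On the boundary components $C_1,\ldots,C_s$ of $R$, the function $w^\nu$ is a covering of the unit circle, of degrees $l_1,\ldots,l_s>0$ say. So the holonomy around $C_i$ is $\exp(2\pi\sqrt{-1}\,l_i/\nu)$. Since $R$ is planar, these holonomies determine the bundle, and $\nu$ divides $l:=\sum l_i$. Consider the rational function
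\[g(z):=\varepsilon z^l\prod_{i=1}^s(z-i)^{-l_i}.\]
For small $\varepsilon>0$ the set $\{|g|\leq1\}\subset\bP^1$ is a sphere with $s$ holes. Identify it with $R$, preserving orientations, so that $g$ has degree $l_i$ on $C_i$. The only zero of $g$ has order divisible by $\nu$, so $g^{1/\nu}$ is a section of the same flat bundle as $w$. Along each $C_i$, the arguments of $g^{1/\nu}$ and $w$ are strictly increasing and have the same total increase. Hence, after moving $g^{1/\nu}$ by an isotopy of $R$, the two sections agree on $\partial R$. We use this section to define $\Phi$ on $R$.

Now $j$ is an orientation-preserving branched covering of a hemisphere on each region, and the two sides of each arc map to opposite hemispheres. So $j$ is a branched covering of $\bP^1$. There are $2d_i$ corners at $p_i$, which gives the order of the pole.
\end{proof}

\subsection{Contraction and decomposition}

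To pass from critical points of $\Phi$ to null arcs, we need an elementary fact about lassos.

\begin{lemma}\label{lem:lasso}
Let $B$ be a disc with a base point on its boundary, let $P$ be a finite set of interior points, and let $t\in P$. Then the lassos around $t$ along simple paths generate a normal subgroup of $\pi_1(B\setminus P)$.
\end{lemma}
\begin{proof}
We show that this subgroup contains the lasso $\lambda(\beta)$ along any generic immersed path $\beta$ to $t$, by induction on the number of double points. Let $x$ be the last double point met by $\beta$, and write $\beta=\beta_1\beta_2\beta_3$, where $\beta_2$ is the loop between the two visits to $x$. Push the strand that makes the first visit along $\beta_3$ and across $t$. This gives a path $\beta'$ with one double point fewer, and $\beta$ is homotopic to $\lambda(\beta_1\beta_3)^{\pm1}\beta'$. So $\lambda(\beta)$ is the conjugate of $\lambda(\beta')$ by $\lambda(\beta_1\beta_3)^{\pm1}$. The path $\beta_1\beta_3$ also has fewer double points than $\beta$, so the induction applies.
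\end{proof}

By Lemma \ref{lem:all}, the next theorem applies to every exceptional basis of every surface-like pseudolattice. Entries in $\bZ a$ correspond to basis elements of rank zero.

\begin{theorem}\label{thm:mmp}
Let $\bv$ be a parabolic system and let $H=H(\bv)$.
\begin{enumerate}
\item The system $\bv$ is equivalent to one with an entry in $\bZ a$ if and only if some $v_i$ is zero or has slope in the orbit $H\infty$.
\item There are admissible groups $H_1,\ldots,H_g$ and integers $\mu_1,\ldots,\mu_h$, where $g,h\geq0$, such that
\[\bv\sim\bm(H_1)\cdots\bm(H_g)\cdot(\mu_1a,\ldots,\mu_ha).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Say that $\bv$ is \emph{contractible} if it is equivalent to a system with an entry in $\bZ a$. The condition in (1) is necessary for this, because the moves replace entries by their $H$-translates.

We prove (2) by induction on the length. If $\bv$ is contractible, then $\bv\sim\bv'\cdot(\mu a)$ with $\bv'$ parabolic, and the induction applies. It also applies if $\bv$ splits as in Lemma \ref{lem:null}(2), as the multiples of $a$ can be collected on the right by Lemma \ref{lem:moves}(3). We may therefore assume that $\bv$ is nonempty and that all $v_i$ are nonzero.

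If $d<0$, then $\bv$ is contractible by Proposition \ref{prop:period} and Lemma \ref{lem:null}. Otherwise choose $\Phi$ as in Proposition \ref{prop:period}. The induced map $\Sigma^\circ\to H\backslash\bH$ is open and proper, hence surjective. So $H$ has finite index, and we obtain a branched covering $\phi\colon\Sigma\to X_H$ for which the preimages of the cusps are the punctures. If $d=0$, then some $p_i$ with $i\geq1$ maps to the cusp of $\infty$, so $\bv$ is contractible by Lemma \ref{lem:moves}(4). From now on assume that $d>0$.

After perturbing $\Phi$ near its critical points, we may assume that these are simple and that, up to deck transformations, they lie over distinct points $t_1,\ldots,t_e\in\bC\setminus\{0,1\}$. Then $j$ has local degree exactly $3$ over $0$ and exactly $2$ over $1$. Let $B\subset\bC$ be a large disc, let $*\in\partial B$, and set
\[\Pi:=\pi_1(B\setminus\{0,1,t_1,\ldots,t_e\},*),\qquad\Omega:=j^{-1}(*).\]
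The group $\Pi$ acts transitively on $\Omega$. Let $\Pi'\subset\Pi$ be the normal subgroup generated by the lassos around the $t_i$. Lifting the ray from $*$ to $\infty$ joins each point of $\Omega$ to a puncture; let $\Omega_0$ consist of the points joined to $p_0$. We make two observations.

First, \emph{the orbits of $\Pi'$ on $\Omega$ are the fibres of $\phi|_\Omega$}. Indeed, the covering $J$ gives a surjection $\Pi\to\Gamma$. Normalize it so that a chosen point of $\Omega$ lies over the trivial coset of $H$. The stabilizer $\Pi_0$ of this point surjects onto $\pi_1(\Sigma^\circ)$, and hence onto $H$. So $\phi|_\Omega$ is the map $\Pi_0\backslash\Pi\to H\backslash\Gamma$, and its fibres are the orbits of $\ker(\Pi\to\Gamma)$. This kernel is generated by $\Pi'$, the cubes of the lassos around $0$, and the squares of the lassos around $1$. These cubes and squares act trivially on $\Omega$, which proves the claim.

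Second, \emph{a simple path from $*$ to some $t_i$ gives a null arc}. The lasso along such a path transposes two points of $\Omega$. The lifts of the path from these two points are disjoint until they meet at the critical point. Prolonged by lifts of the ray, they form an arc. Lift this arc to the universal cover. Since $J$ is a covering away from $0$ and $1$, the two halves are mapped by $\Phi$ to the same path in $\bH$, so the arc is null.

Now suppose that $v_i$ has slope in $H\infty$. Then $\phi(p_i)=\phi(p_0)$, so some fibre of $\phi|_\Omega$ meets both $\Omega_0$ and its complement. Thus $\Pi'$ does not preserve $\Omega_0$. By Lemma \ref{lem:lasso}, the lasso along some simple path to one of $t_1,\ldots,t_e$ does not preserve $\Omega_0$ either. Its null arc joins $p_0$ to another puncture, so $\bv$ is contractible. This proves (1).

To finish the proof of (2), suppose first that $e=0$. Then $\Pi'$ is trivial, so $\phi$ is a homeomorphism. The local degrees of $j$ show that $H$ is admissible, and $\bv\sim\bm(H)$.

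Suppose instead that $e>0$. The fixed set of $\Pi'$ is a proper $\Pi$-invariant subset of $\Omega$, so it is empty. By Lemma \ref{lem:lasso}, one of the null arcs above starts at $p_0$. If it ends at another puncture, then $\bv$ is contractible. If it ends at $p_0$, then it has punctures on both sides. For otherwise $\Phi$ would have a single-valued branch on one side, and near $p_0$ the images of the two halves of the arc would differ by $T^{\pm l}$ for some $0<l<d$, whereas they are equal. So Lemma \ref{lem:null}(2) applies, and the induction is complete.
\end{proof}

\section{Classification of Parabolic Homomorphisms}\label{sec:class}

We now restrict to primitive systems, for which the normal forms of Theorem \ref{thm:mmp} can be compared completely. For $t\in\bZ$ write $b_t:=ta+b$, and note that
\begin{equation}\label{eq:bt}
\langle b_s,b_t\rangle=t-s,\qquad Tb_t=b_{t+1},\qquad T_{b_t}^{-1}a=b_{t+1}.
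\end{equation}

\subsection{Triangulated polygons}

Let $Q$ be a convex $N$-gon triangulated by diagonals, with vertices indexed cyclically by $\bZ/N\bZ$. We allow $N=2$, in which case $Q$ is a single edge. Let $c_i$ be the number of triangles at the vertex $i$. These numbers determine the triangulation, and their sum is $3N-6$. An \emph{ear} is a triangle containing a vertex with $c_i=1$.

\begin{definition}
A \emph{polygonal set} for $Q$ is a set of integers $S=\{s_i:i\in\bZ\}$ with
\[s_{i+1}-s_i=c_i+2\quad\text{for all }i.\]
We call $N$ the \emph{order} of $S$. Define $\bm(S):=(b_{s_1},\ldots,b_{s_N})$ and $H_S:=H(\bm(S))$.
\end{definition}

We have $s_{i+N}=s_i+5N-6$, so the order of $S$ is determined by its density. Polygonal sets up to translation correspond to triangulated polygons up to rotation.

\begin{example}
The digon gives the two cosets of $2\bZ$, and the triangle gives the three cosets of $3\bZ$. The \emph{fan}, in which all triangles of an $(m+1)$-gon share a vertex, gives the system
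\[\bff_m:=(b_0,b_3,b_7,\ldots,b_{4m-5},b_{4m-2}).\]
Its inner entries are the $b_{4i-1}$ for $1\leq i\leq m-1$. Thus $\bff_1=(b,2a+b)$ and $\bff_2=(b,3a+b,6a+b)$.
\end{example}

The first part of the next lemma is the matrix identity underlying the friezes of Conway and Coxeter \cite{CC}. The rest restates the description of pseudo-trees by Degtyarev \cite{De1}.

\begin{lemma}\label{lem:polygon}
Let $S$ be a polygonal set of order $N$.
\begin{enumerate}
\item The twist of $\bm(S)$ is $(-1)^{N-1}T^{6-5N}$. Any $N$ consecutive elements of $S$ give a system equivalent to $\bm(S)$.
\item The groups $H_S$ are precisely the admissible groups in which every cusp other than that of $\infty$ has width one, and $\bm(H_S)\sim\bm(S)$.
\item An integer lies in $H_S\infty$ if and only if it does not lie in $S$. In particular, $H_S\neq\Gamma$ and $H_S$ determines $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
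Let $W:=TT_bT=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $T_{b_t}=T^{t-1}WT^{-t-1}$, so the twist is
\[T^{s_1-1}(WT^{c_1})\cdots(WT^{c_N})T^{1-s_{N+1}}.\]
For the digon, the middle product is $W^2=-1$. Up to cyclic permutation, attaching an ear replaces one factor $W$ by $TWTWT=-W$. So the middle product is $(-1)^{N-1}$ in general. This gives the twist, and the rest of (1) follows from Lemma \ref{lem:moves}(2).

If $H$ is torsion-free of finite index and genus zero, the tree dual to the Farey tessellation descends to a connected trivalent graph on the sphere $X_H$. Its faces correspond to the cusps, and the number of sides of a face is the width. The Farey edges $(\infty,t)$, for $t\in\bZ$, label the consecutive sides of the face of $\infty$. Conversely, every connected trivalent graph on the sphere, with such a labelling of one face, arises from a unique $H$ \cite[Section 2.3]{De1}.

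Suppose that the other faces are $N$ monogons. Deleting the loops that bound them leaves a graph with one face. This is a plane tree with $N$ leaves and with all other vertices trivalent, so it is dual to a triangulated $N$-gon, and every triangulated polygon occurs in this way. Between consecutive loops, the boundary of the face of $\infty$ runs along $c_i+1$ edges of the tree. So the labels of the loops form a polygonal set $S$, and the Farey edge $(\infty,t)$ ends at a cusp other than that of $\infty$ exactly when $t\in S$. The edges $(\infty,s_1),\ldots,(\infty,s_N)$, started from a base point high above them, form a distinguished collection. Hence $\bm(H)\sim\bm(S)$ and $H=H_S$. This proves (2) and (3).
\end{proof}

\subsection{Blowing up}

Appending $\ba$ to a system is the analogue of blowing up a point. By Lemma \ref{lem:moves}(3), the equivalence class of $\bm(S)\cdot\ba$ is unchanged when $S$ is translated. So it depends only on $Q$ up to rotation, and we denote it by $[Q]$. We will show that it depends only on the number of vertices.

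Fix a polygonal set $S$ for $Q$. There are $c_i+1$ edges leaving the vertex $i$, counting both sides and diagonals. Label them in order by the integers $t$ with $s_i<t<s_{i+1}$, beginning with the edge to $i-1$ and ending with the edge to $i+1$. Thus every $t\in\bZ\setminus S$ determines an oriented edge $x\to y$. Cut $Q$ along this edge, open the cut with a hinge at $y$, and insert a triangle with apex $y$. Call the resulting triangulated $(N+1)$-gon $Q_t$. If the edge is a side of $Q$, this simply attaches an ear.

\begin{lemma}\label{lem:parity}
If $t,t'\in\bZ\setminus S$ have the same parity, then $[Q_t]=[Q_{t'}]$.
\end{lemma}
\begin{proof}
It suffices to show that $[Q_t]$ is the class of $\bm(t+2\bZ)\cdot\bm(S)$. Suppose that the edge labelled $t$ runs from $i$ to $i+l$, where $1\leq l\leq N-1$. It cuts off a polygon $Q'$ with vertices $i,\ldots,i+l$, which has $c':=s_{i+1}-t-1$ triangles at $i$. Put
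\[\bu:=(b_{s_{i+1}},\ldots,b_{s_{i+l}}),\qquad\bu':=(b_{s_{i+l+1}},\ldots,b_{s_{i+N}}).\]
The integers $t-1,s_{i+1},\ldots,s_{i+l}$ are $l+1$ consecutive elements of a polygonal set for $Q'$. So $T_{b_{t-1}}T_\bu a=\pm a$ by Lemma \ref{lem:polygon}(1), and $T_\bu a=\pm b_t$ by \eqref{eq:bt}. Therefore
\begin{align*}
\bm(t+2\bZ)\cdot\bm(S)&\sim(b_{t-2},b_t)\cdot\bu\cdot\bu'\\
&\sim(b_{t-2})\cdot\bu\cdot\ba\cdot\bu'\\
&\sim(b_{t-2})\cdot\bu\cdot(T\bu')\cdot\ba.
\end{align*}
The $N$ differences between successive slopes in $(b_{t-2})\cdot\bu\cdot(T\bu')$, each reduced by $2$, are
\[c'+1,\quad c_{i+1},\ldots,c_{i+l-1},\quad c_{i+l}+1,\quad c_{i+l+1},\ldots,c_{i+N-1}.\]
These are the numbers of triangles at $N$ consecutive vertices of $Q_t$. So the last system represents $[Q_t]$.
\end{proof}

\begin{proposition}\label{prop:blowup}
For every polygonal set $S$ of order $m+1$, we have $\bm(S)\cdot\ba\sim\bff_m\cdot\ba$.
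\end{proposition}
\begin{proof}
We must show that $[P]$ is the same for all triangulated $(m+1)$-gons $P$. For $m\leq2$ there is only one, so let $m\geq3$. Choose an ear $xzy$ of $P$, where $x,z,y$ are consecutive vertices, and let $pxy$ be the other triangle on the diagonal $xy$.

Suppose that some triangle other than $xzy$ does not contain $p$. It lies beyond the edge opposite $p$ in some triangle at $p$, and the part of $P$ beyond that edge contains an ear. Remove this ear to obtain a triangulated $m$-gon $Q$ with $P=Q_t$ for some $t$. The triangles $xzy$ and $pxy$ survive in $Q$. If $z$ is the vertex $i$ of $Q$, then the edges $x\to p$ and $y\to p$ have labels $s_i-3$ and $s_{i+1}+3=s_i+6$. One of these, say $t'$, has the same parity as $t$, so $[P]=[Q_{t'}]$ by Lemma \ref{lem:parity}. The polygon $Q_{t'}$ still contains the adjacent triangles $xzy$ and $pxy$, and it has one more triangle at $p$ than $P$ has.

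Repeating this, we may assume that $P$ is obtained from the fan at $p$ in an $m$-gon by attaching an ear to a side not containing $p$. Two consecutive such sides meet at a vertex with $c_i=2$ so, when they are oriented in the same direction, their labels differ by $4$. By Lemma \ref{lem:parity}, all choices of side give the same class.
\end{proof}

\subsection{The classification up to mutation}

We can now combine these results.

\begin{theorem}\label{thm:systems}
Let $\bv$ be a primitive system of length $n\geq1$ with twist $\pm T^{-d}$. Then $m:=(n+d)/6$ is an integer with $0\leq m<n$, and the sign is $(-1)^m$. Put $k:=n-m$. If $m=0$, then $\bv\sim\ba^n$. If $m\geq1$, then $\bv$ is equivalent to exactly one of the following systems:
\begin{itemize}
\item $\bff_m\cdot\ba^{k-1}$, where $k\geq2$; this has monodromy group $\Gamma$;
\item $\bm(S)^k$, where $k$ divides $n$ and $S$ is a polygonal set of order $n/k$; this has monodromy group $H_S$.
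\end{itemize}
Each of these systems has length $n$ and twist $(-1)^mT^{n-6m}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:mmp}(2), primitivity, and Lemma \ref{lem:polygon}(2), we have
\[\bv\sim\bm(S_1)\cdots\bm(S_g)\cdot\ba^h\]
for polygonal sets $S_i$ of orders $N_i$. Then $n=h+\sum N_i$, and Lemma \ref{lem:polygon}(1) gives $d=-h+\sum(5N_i-6)$. So $m=\sum(N_i-1)$ and $k=g+h$, and the numerical statements follow.

Choose such an expression with $h$ maximal. We claim that all of the $S_i$ are equal. If not, some integer $t$ lies in one of them, say $S_i$, but not in another, say $S_l$. We may take $b_t$ to be an entry of $\bm(S_i)$, and $t\in H_{S_l}\infty$ by Lemma \ref{lem:polygon}(3). So Theorem \ref{thm:mmp}(1) gives $\bm(S_1)\cdots\bm(S_g)\sim\bv'\cdot\ba$. Applying Theorem \ref{thm:mmp}(2) to $\bv'$ contradicts the maximality of $h$.

If $g\geq2$ and $h\geq1$, then Lemma \ref{lem:moves}(3) allows us to replace $S_g$ by $S_g+1\neq S_g$, contradicting the claim. So one of three cases holds. If $g=0$, then $\bv\sim\ba^n$. If $h=0$, then $\bv\sim\bm(S_1)^k$. If $g=1$ and $h\geq1$, then $\bv\sim\bff_m\cdot\ba^{k-1}$ by Proposition \ref{prop:blowup}.

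Finally, $T_a$ and $T_b$ generate $\Gamma$, so the monodromy groups are as stated. They are pairwise distinct by Lemma \ref{lem:polygon}(3).
\end{proof}

In the language of pseudolattices, this is our main result.

\begin{theorem}\label{thm:main}
Let $f\colon\G\to\E$ be a parabolic homomorphism with a primitive exceptional basis $e_\bullet$, and let $n:=\rank(\G)$. Then the defect of $\G$ is $6m-12$ for an even integer $m$ with $2\leq m<n$. Put $k:=n-m$. After a series of mutations, $(f,e_\bullet)$ becomes exactly one of the following, with its standard exceptional basis:
\begin{itemize}
\item $\Z(\bff_m\cdot\ba^{k-1})\to\E$, where $k\geq2$;
\item $\Z(\bm(S)^k)\to\E$, where $k$ divides $n$ and $S$ is a polygonal set of order $n/k$.
\end{itemize}
All of these occur, and the automorphism $T$ of $\E$ acts on the list by translating $S$. Some mutation of $e_\bullet$ contains an element of rank zero if and only if the first case holds.
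\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:systems} to $f(e_\bullet)$. The twist is $T^{-d}$, so $m$ is even, and the ranks are not all zero, so $m\neq0$. The defect is $d+n-12=6m-12$. Conversely, each listed system has an entry $b_t$, which has rank one, so it defines a parabolic homomorphism. For the last statement, note that $T\notin H_S$, as the cusp of $\infty$ has width $5N-6>1$.
\end{proof}

\begin{remark}
For $m=2$ the minimal systems are, up to powers of $T$, $(b_0,b_3,b_6)$ and $\bm(2\bZ)^2\sim(b_0,b_2,b_2,b_4)$, and we recover the list of \cite[Theorem 3.25]{HT}. In general, $k$ divides $n$ only if $n\leq2m$. So, for defect $\delta$, a primitive basis can always be contracted when $n>4+\delta/3$, and this bound is sharp. For $\delta=0$ it is Kuznetsov's bound \cite[Corollary 4.22]{Kuz}.
\end{remark}

\subsection{The classification up to isomorphism}

Most of the classes in Theorem \ref{thm:main} are different bases for the same homomorphism. In the proof below, the lattice computation for $k=1$ is essentially due to Degtyarev \cite{De2}, who found the corresponding transcendental lattices.

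\begin{theorem}\label{thm:iso}
Let $f$ be as in Theorem \ref{thm:main}. Then $\NS(\G)$ has signature $(m-1,k-1)$. The cokernel of $f$ is $\bZ/N\bZ$ for the systems $\bm(S)^k$ with $S$ of order $N\in\{2,3\}$, and is trivial in all other cases. Up to isomorphisms of $\G$ and powers of $T$, the homomorphism $f$ is determined by $n$, $m$, and its cokernel.
\end{theorem}
\begin{proof}
\textbf{Step 1.} We show that $f$ is determined by the pair $(\NS(\G),K)$. By Theorem \ref{thm:main}, after applying a power of $T$ there is an exceptional element $e$ with $f(e)=b$. Then $\G=\bZ e\oplus\bZ\bp\oplus M$, where
\[M:=\{u\in\bp^\perp:\langle u,e\rangle=0\}\cong\NS(\G).\]
By \eqref{eq:K} and \eqref{eq:skew}, we have $f(u)=-q(K,u)a$ for $u\in\bp^\perp$, and $\langle e,u\rangle=-q(K,u)$ for $u\in M$. These formulas recover $f$ and the form on $\G$. They also show that $f$ is surjective if and only if $K$ is primitive.

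Moreover, $K$ is characteristic. Indeed, write $f(u)=xa+yb$. Modulo $2$, the quadratic forms $\langle u,u\rangle$ and $x^2+xy+y^2$ have the same polarization, by \eqref{eq:skew}. They agree on a primitive exceptional basis, so they are equal. On $\bp^\perp$ this says that $q(u,u)\equiv q(K,u)\bmod2$.

\textbf{Step 2.} Let $k=1$, so that $\G=\Z(\bm(S))$ with $N=m+1$ odd. The elements $D_i:=e_{i+1}-e_i$, for $1\leq i<N$, form a basis of $\bp^\perp$. They satisfy
\[q(D_i,D_i)=c_i,\qquad q(D_i,D_{i+1})=1,\qquad-q(K,D_i)=c_i+2,\]
and $q(D_i,D_l)=0$ for $|i-l|\geq2$.

Consider the standard lattice $\bZ^{N-2}$, with coordinates indexed by the triangles. Define vectors $u_1,\ldots,u_N$ as follows: the triangle with vertices $x<y<z$ has coordinate $(-1)^x$ in $u_x$, $-(-1)^y$ in $u_y$, $(-1)^z$ in $u_z$, and $0$ in the others. A diagonal is the edge $xz$ of exactly one of its two triangles, so their contributions to the corresponding scalar product cancel. Each side gives scalar product $1$; for the side joining $1$ and $N$ this uses that $N$ is odd. Hence $D_i\mapsto u_i$ induces an isometric embedding $\NS(\G)\to\bZ^{N-2}$. It is an isomorphism because $\NS(\G)$ is unimodular of rank $N-2$.

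The vector $\sum_{i=1}^Nu_i$ has product $c_i+2$ with $u_i$, so it is the image of $-K$. Its coordinates lie in $\{\pm1,\pm3\}$, and the number of coordinates $\pm3$ is fixed by $q(K,K)=5N-6$. So $(\NS(\G),K)$ does not depend on the triangulation. This proves the uniqueness and signature statements for $k=1$.

\textbf{Step 3.} Appending $\ba$ to a system adds an orthogonal summand $\langle-1\rangle$ to the N\'eron-Severi lattice. If $\bv$ is any system in Theorem \ref{thm:main}, then $\bv\cdot\ba$ has monodromy group $\Gamma$, so $\bv\cdot\ba\sim\bff_m\cdot\ba^k$. The signature in general now follows from Step 2.

\textbf{Step 4.} The cokernel is trivial for $\bff_m\cdot\ba^{k-1}$ with $k\geq2$. For $\bm(S)^k$ it is cyclic of order $\gcd_i(c_i+2)$, which equals $N$ if $N\leq3$. If $N\geq4$, take an ear at the end of a longest chain of adjacent triangles. The next triangle contains a side of the polygon or is adjacent to a second ear. So there is a vertex with $c_i=1$ and a vertex with $c_i\in\{2,3\}$, and the cokernel is trivial.

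\textbf{Step 5.} For $N\leq3$ the polygonal set is unique up to translation. So it remains to prove uniqueness when $f$ is surjective, $k\geq2$, and $N=n/k$ is an integer with $N\geq4$. Then $d>0$, and $K$ is primitive and characteristic. Hence $K^\perp$ is an even lattice of signature $(m-2,k-1)$, which is indefinite of rank at least $5$. Choose $u\in\NS(\G)$ with $q(u,K)=1$. The discriminant group of $K^\perp$ is cyclic of order $d$, generated by $u-K/d$, and this generator has square $1-1/d$ modulo $2$.

By a theorem of Nikulin \cite[Corollary 1.9.4 and Theorem 1.14.2]{Nik}, if two even indefinite lattices of rank at least $3$ have the same signature and cyclic discriminant groups, then any isomorphism of their discriminant forms is induced by an isometry. So for any two of our homomorphisms there is an isometry between the lattices $K^\perp$ that matches the classes of $u-K/d$. Extending it by $K\mapsto K$ gives an isometry between the lattices $\NS(\G)=K^\perp+\bZ u$. Step 1 completes the proof.
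\end{proof}

\section{Genus $1$ Fibrations over Discs}\label{sec:fibrations}

Genus $1$ Lefschetz fibrations over a disc are classified by their monodromy factorizations, up to Hurwitz moves and global conjugation \cite[Theorem 4.1]{HT}. The Dehn twists in $\SL$ are the $T_v$ with $v$ primitive. So monodromy factorizations up to Hurwitz moves are the same as primitive systems up to equivalence.

\begin{theorem}\label{thm:hurwitz}
Let $M\in\SL$ satisfy $|\operatorname{tr}M|\leq2$. Then two factorizations of $M$ into the same number of Dehn twists are Hurwitz equivalent if and only if they generate the same subgroup.
\end{theorem}
\begin{proof}
If $\operatorname{tr}M=\pm2$, then $M$ is conjugate to some $\pm T^{-d}$ and Theorem \ref{thm:systems} applies. The remaining case follows from work of Orevkov. Here $M$ has finite order, and the two factorizations lift to quasipositive factorizations of a single periodic $3$-braid \cite[Section 2.2]{Aur}. This braid is conjugate to a positive power of $\sigma_1\sigma_2$ or $\sigma_1\sigma_2\sigma_1$, and all quasipositive factorizations of a positive $3$-braid are Hurwitz equivalent \cite[Corollary 3]{Or1}.
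\end{proof}

Let $\tau_N$ be the number of triangulations of an $N$-gon up to rotation. For $N=2,3,\ldots$ these numbers are $1,1,1,1,4,6,19,49,\ldots$.

\begin{corollary}\label{cor:count}
Let $n\geq1$, $d\in\bZ$, and $\epsilon=\pm1$. A genus $1$ Lefschetz fibration over a disc with $n$ singular fibres and total monodromy conjugate to $\epsilon\left(\begin{smallmatrix}1&-d\\0&1\end{smallmatrix}\right)$ exists if and only if $n+d=6m$ for an integer $m$ with $0\leq m<n$ and $\epsilon=(-1)^m$. It is unique if $m=0$. If $m\geq1$ and $k=n-m$, then the number of isomorphism classes is
\[\begin{cases}\tau_n&\text{if }k=1,\\1+\tau_{n/k}&\text{if }k\geq2\text{ and }k\text{ divides }n,\\1&\text{otherwise.}\end{cases}\]
\end{corollary}
\begin{proof}
Theorem \ref{thm:systems} lists the Hurwitz classes. If there is more than one, then $d>0$, so the centralizer of the total monodromy consists of the matrices $\pm T^l$. These act on the list by translating $S$.
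\end{proof}

The defective Landau-Ginzburg models of \cite[Remark 4.18]{HT} are the cases with $m\geq4$ even. By Theorem \ref{thm:main}, the requirement that $r(a)$ be primitive holds automatically for these. For example, in defect $12$ the numbers of models with $n=5,\ldots,8$ are $1,2,1,2$, and in defect $24$ the numbers with $n=7,\ldots,12$ are $6,2,2,1,1,2$. In both cases there is no model for smaller $n$ and exactly one for each larger $n$.

\section{The Remaining Hypotheses}\label{sec:limits}

By Theorem \ref{thm:systems}, a primitive parabolic system is determined up to equivalence by its length, twist, and monodromy group. We end by showing that neither hypothesis can be omitted. The first example starts from the two factorizations of $-T^{-4}$ that appear in \cite{De1} and \cite{Aur}.

\begin{proposition}
The primitive systems
\[\bv=(b_0,b_2,b,a-2b)\quad\text{and}\quad\bv'=(b_1,b_3,b,a-2b)\]
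have the same twist, of trace $-29$, and both have monodromy group $\Gamma$. However, $\Z(\bv)$ and $\Z(\bv')$ are not isomorphic.
\end{proposition}
\begin{proof}
Both twists equal $-T^{-4}T_bT_{a-2b}=\left(\begin{smallmatrix}-31&-9\\7&2\end{smallmatrix}\right)$. The last two entries form a basis of $\E$, so their twists generate $\Gamma$. By \eqref{eq:skew}, the kernel of the map to $\E$ is the radical of the skew-symmetrized form, so it is an invariant of the pseudolattice. Let $u=\sum u_ie_i$ lie in this kernel, and write the image of $u_1e_1+u_2e_2$ as $xa+yb$. Then $u_4=-x$ and $u_3=-2x-y$, so
\[\langle u,u\rangle=(u_1+u_2)^2+u_3^2+u_3u_4+u_4^2=7x^2+5xy+2y^2.\]
This equals $2$ only for $(x,y)=(0,\pm1)$. For $\bv$, the pairs $(x,y)$ that occur are those with $x$ even. For $\bv'$, they are those with $x\equiv y\bmod2$. So only the first kernel represents $2$.
\end{proof}

For imprimitive systems the $H(\bv)$-orbits of the entries are a further invariant, but even these do not suffice.

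\begin{proposition}
There are two inequivalent systems, both defining parabolic homomorphisms, that have the same twist, the same monodromy group $H$, and the same number of entries in each $H$-orbit of $\E/\{\pm1\}$.
\end{proposition}
\begin{proof}
Take a hexagon with one long diagonal. To each of the four remaining vertices attach, on the outside, an edge ending in a loop. This trivalent graph has an outer face with $18$ sides and further faces with $4,4,1,1,1,1$ sides. Taking the outer face to be that of $\infty$ gives an admissible group $H$. The twists $x_1,\ldots,x_6$ of the entries of $\bm(H)$ generate $H$ freely, and their product in $\Gamma$ is $T^{-18}$.

In this proof $i=\sqrt{-1}$. Let $\Theta$ be the group of maps $z\mapsto i^lz+c$ with $c\in\bZ[i]$ and $c\equiv l\bmod(1+i)$. This is the $(4,4,2)$ triangle group, with standard generators $iz+1$ and $iz+i$, whose product is $-z$. Define $\theta\colon H\to\Theta$ by sending $x_1,x_2$ to these generators and $x_3,\ldots,x_6$ to the identity. It is induced by a homeomorphism $X_H\cong\bC/\Theta$ that takes the first two cusps to the cone points of order $4$, and the cusp of $\infty$ to the cone point of order $2$.

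For $\alpha\in\bZ[i]$ of odd norm, let $\Theta_\alpha\subset\Theta$ be the subgroup on which $\alpha$ divides $c$, and let $H_\alpha:=\theta^{-1}(\Theta_\alpha)$. Multiplication by $\alpha$ conjugates $\Theta$ to $\Theta_\alpha$. So $X_{H_\alpha}\to X_H$ is identified with the Latt\`es map $\bC/\Theta_\alpha\to\bC/\Theta$ between spheres, which has degree $|\alpha|^2$. Over each of the three cone points it has exactly one unramified point, and the other points have indices $4$, $4$, and $2$ respectively. Since $-z\in\Theta_\alpha$, the unramified point over the third is the cusp of $\infty$. As $2\cdot18$ is a square, $H_\alpha$ is admissible.

For coprime $\alpha,\beta$ of odd norm, set $\bv_{\alpha,\beta}:=\bm(H_\alpha)\cdot\bm(H_\beta)$. The groups $\Theta_\alpha$ and $\Theta_\beta$ generate $\Theta$, so the monodromy group is $H$. The number of entries in each $H$-orbit depends only on $|\alpha|^2+|\beta|^2$. We take
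\[(\alpha,\beta)=(4+i,\,1)\quad\text{and}\quad(\alpha,\beta)=(3+2i,\,2-i),\]
for which this sum is $18$. Both twists are $\pm T^{-36}$. The widths of the cusps of $H_\alpha$ and $H_\beta$ add up to $30\cdot18$, which is divisible by $12$, so the abelianization $\SL\to\bZ/12\bZ$ shows that the sign is positive. The span of the entries is $H$-invariant, so it contains some $b_t$, coming from a loop of the graph. Hence both systems define parabolic homomorphisms.

To distinguish them, apply $\theta$ to the twists of the entries and delete the trivial terms. From $\bm(H_\alpha)$ there remain two maps of the form $iz+c$, which generate $\Theta_\alpha$ and have product $-z$. So, after multiplying $\alpha$ and $\beta$ by units, we obtain four maps $iz+c_l$ with
\[(c_1,c_2,c_3,c_4)=(\alpha,i\alpha,\beta,i\beta).\]
Equivalent systems give Hurwitz equivalent quadruples, and a Hurwitz move acts on adjacent terms by $(c,c')\mapsto(ic'+(1-i)c,\,c)$. Any quadruple with trivial product takes the displayed form after conjugation by a translation, with $\alpha=(c_1-c_2)/(1-i)$ and $\beta=(c_3-c_4)/(1-i)$. In these coordinates the three Hurwitz moves send $(\alpha,\beta)$ to
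\[(-i\alpha,\beta),\qquad\tfrac{i}{1-i}(-\alpha-\beta,\,\alpha-\beta),\qquad(\alpha,-i\beta).\]
Each of these acts by a signed permutation on the triple
\[\bigl(|\alpha|^2-|\beta|^2,\ 2\operatorname{Re}(\alpha\bar\beta),\ 2\operatorname{Im}(\alpha\bar\beta)\bigr),\]
and so does multiplication of $\alpha$ or $\beta$ by a unit. Our two systems give the triples $(16,8,2)$ and $(8,8,14)$, so they are not equivalent.
\end{proof}

\end{document}
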